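\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\title{\bf GENERAL SOLUTION FOR CHIRAL DOMAIN WALLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate the equations of motion of a superconducting domain wall with
null current in four-dimensional Minkowski and de Sitter spacetimes, with no
ansatz or symmetry assumption. In flat spacetime there are two local families
of solutions, twisted cylinders and walls swept out by plane catenaries or
straight lines, each given by arbitrary functions of one variable. In de Sitter
spacetime only the analogue of the second family exists. It follows that in flat
spacetime the null current of a closed wall must vanish somewhere, and vanishes
identically if the solution is analytic. We show that smooth toroidal walls
with a null current confined to a band do exist.
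\end{abstract}

\begin{center}
PACS: 98.80.Cq, 11.27.+d
\end{center}

\section{Introduction}

Phase transitions in the early Universe may have left behind strings and domain
walls \cite{VS}, and fields trapped in the core of these defects can turn them
into superconductors \cite{Witten}. The current then takes part in the
dynamics. For strings, the chiral case, in which the current is light-like, is
exactly solvable. Its general solution in flat spacetime was found by Carter and
Peter \cite{CP} and in Refs.~\cite{BOV}, and it underlies later work on loops
and on collisions \cite{RAM}.

Walls can carry currents too \cite{Peter,BCT}. Cordero and Rojas \cite{CR}
described chiral membranes as Dirac-Nambu-Goto (DNG) membranes in a Kaluza-Klein
(KK) background \cite{Nielsen}, subject to a chirality condition. They
integrated the domain wall model under an ansatz that makes the wall invariant
under translations in one direction, and they left the general integration
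open. We know of no later work that settles it. For walls without current,
particular exact solutions are known. Those closest to ours are the travelling
waves of Ref.~\cite{VV}, the moving catenoid discussed by Hoppe \cite{Hoppe},
and Vegh's waves in anti-de Sitter spacetime \cite{Vegh}, where the integration
constants of a profile become functions of a null coordinate. Analogues of
rotational hypersurfaces with non-diagonalizable extrinsic curvature have also
been studied recently in five dimensions \cite{YT}.

Our aim is to obtain every chiral wall, in Minkowski and in de Sitter
spacetime. This is possible because a conserved null gradient makes the
worldsheet a three-dimensional Kundt geometry \cite{Exact}, and the
Gauss-Codazzi equations are then overdetermined. We find that the solutions
fall into two families, according to whether or not the current exerts a force
on the wall. Generic members of both families have no translation symmetry, so
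they lie outside the ansatz of Ref.~\cite{CR}. The general solution also lets
us decide whether a chiral wall can be closed.

Section 2 sets up a frame adapted to the current. In section 3 we derive the
identity that separates the two families, and sections 4 and 5 integrate them.
Section 6 deals with closed walls, and section 7 contains our conclusions.

\section{Geometry for Chiral Walls}

In this section we write the structure equations of a worldsheet that carries a
conserved null current. The signature is $(-,+,\dots,+)$. The background is
either Minkowski spacetime $\mathbb R^{1,3}$, labelled by $\lambda=0$, or the
de Sitter hyperboloid $X\cdot X=1$ in $\mathbb R^{1,4}$, labelled by
$\lambda=1$. The worldsheet is a smooth timelike immersion $X$ of a
three-dimensional manifold, with induced metric $\gamma_{ab}$, unit normal $n$
and extrinsic curvature $K_{ab}=n\cdot\partial_a\partial_bX$. We write $\det K$
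for $\det K^a{}_b$.

The worldsheet carries a scalar $\phi$, which may be a multivalued phase, with
current $k^a=\nabla^a\phi$. A {\it chiral wall} is a solution of \cite{CR}
\begin{equation}
k\cdot k=0,\qquad \nabla_ak^a=0,\qquad
(\gamma^{ab}-g\,k^ak^b)K_{ab}=0 ,
\label{model}
\end{equation}
where $g=g_{44}>0$ is the constant KK component of the metric. These are the
equations for null currents of any Lagrangian ${\cal L}(\omega)$,
$\omega=k\cdot k$, with $g=2{\cal L}'(0)/{\cal L}(0)>0$. Where $k=0$ they reduce
to the DNG equation $\gamma^{ab}K_{ab}=0$.

Where $k\neq0$ we complete $k$ to a tangent frame $k,l,m$ whose only non-zero
products are $k\cdot l=m\cdot m=1$. We write $K_k$ for the one-form
$K(k,\cdot)$, $K_{km}$ for $K(k,m)$, and so on. Since $k\cdot dX=d\phi$, the
Gauss-Weingarten equations read
\begin{equation}
\begin{aligned}
dX&=d\phi\;l+\mu\,m+\vartheta\,k,\\
dk&=\alpha\,k+\beta\,m+K_k\,n-\lambda\,d\phi\;X,\\
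dm&=\delta\,k-\beta\,l+K_m\,n-\lambda\,\mu\,X,\\
dl&=-\alpha\,l-\delta\,m+K_l\,n-\lambda\,\vartheta\,X,\\
dn&=-K_l\,k-K_m\,m-K_k\,l,
\end{aligned}
\label{GW}
\end{equation}
for certain one-forms $\mu,\vartheta,\alpha,\beta,\delta$. We need five of their
integrability conditions. They are the $k$ component of $d^2X=0$, the $m$ and
$n$ components of $d^2k=0$, and the $k$ and $n$ components of $d^2m=0$:
\begin{align}
d\vartheta&=\mu\wedge\delta+\vartheta\wedge\alpha,\label{S}\\
d\beta&=\alpha\wedge\beta-K_k\wedge K_m+\lambda\,\mu\wedge d\phi,\label{G1}\\
dK_k&=\alpha\wedge K_k+\beta\wedge K_m,\label{C1}\\
d\delta&=\delta\wedge\alpha-K_m\wedge K_l-\lambda\,\mu\wedge\vartheta,\label{G2}\\
dK_m&=\delta\wedge K_k-\beta\wedge K_l.\label{C2}
\end{align}

The Hessian of $\phi$ is $\alpha\otimes d\phi+\beta\otimes\mu$. Its symmetry
gives $\alpha(k)=\beta(k)=0$ and $\alpha(m)=\beta(l)$. Thus every null gradient
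satisfies
\begin{equation}
\nabla_ak^a=\beta(m)=m\cdot\partial_mk ,
\label{div}
\end{equation}
where $\partial_m$ is the derivative along $m$. Current conservation leaves
\begin{equation}
\beta=\tau\,d\phi,\qquad \alpha=\tau\,\mu+\epsilon\,d\phi ,
\label{ab}
\end{equation}
for two functions $\tau$ and $\epsilon$.

\section{Chiral Wall Dynamics}

We now show that the equation of motion allows only two types of extrinsic
geometry. Put $a=K_{kk}$. The last of Eqs.~(\ref{model}), and Eq.~(\ref{G1})
evaluated on the pair $(k,m)$, give
\begin{equation}
2K_{kl}+K_{mm}=g\,a,\qquad a\,K_{mm}=K_{km}^2 .
\label{alg}
\end{equation}
The term $ga$ is the force exerted by the current. There are two cases.

a) At a point where $a=0$, Eqs.~(\ref{alg}) yield
\begin{equation}
K_{km}=0,\qquad K_k=-\tfrac12K_{mm}\,d\phi,\qquad \det K=\tfrac14K_{mm}^3 .
\label{azero}
\end{equation}

b) On the open set where $a\neq0$ we use the freedom $m\to m+\chi k$,
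$l\to l-\chi m-\frac12\chi^2k$ to set $K_{km}=0$. Then $K_{mm}=0$ and
$K_{kl}=ga/2$. In terms of $\theta=\vartheta+\frac g2d\phi$,
\begin{equation}
K_k=a\,\theta,\qquad K_m=e\,d\phi,\qquad
K_l=\tfrac{g}{2}a\,\theta+e\,\mu+j\,d\phi ,
\label{Kforms}
\end{equation}
for some functions $e$ and $j$. The exterior product of Eq.~(\ref{C2}) with
$d\phi$ gives $\delta\wedge\theta\wedge d\phi=0$, so that
$\delta=\rho\,\theta+\nu\,d\phi$. Eq.~(\ref{C1}) becomes
$d(a\theta)=a\,\alpha\wedge\theta$, whence
\begin{equation}
d\theta\equiv0 .
\label{frob}
\end{equation}
Here $\equiv$ means equality up to terms that contain the factor $\theta$. On
the other hand $\vartheta\equiv-\frac g2d\phi$, and Eq.~(\ref{S}) gives
$d\theta\equiv(\nu+\frac g2\tau)\,\mu\wedge d\phi$. Therefore
\begin{equation}
\delta=\rho\,\theta-\tfrac g2\,\beta .
\label{delta}
\end{equation}

We can now compute $d\delta$ in two ways. From Eqs.~(\ref{delta}),
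(\ref{frob}) and (\ref{G1}),
\[
d\delta\equiv-\tfrac g2\,d\beta\equiv-\tfrac g2(\tau^2+\lambda)\,\mu\wedge d\phi ,
\]
while from Eq.~(\ref{G2}),
\[
d\delta\equiv\left(\tfrac g2\tau^2+e^2+\tfrac g2\lambda\right)\mu\wedge d\phi .
\]
The two expressions agree only if
\begin{equation}
e^2+g\,(\tau^2+\lambda)=0 .
\label{key}
\end{equation}

Since $g>0$, this is impossible for $\lambda=1$. Hence {\it every chiral wall
in de Sitter spacetime has $K_{ab}k^ak^b=0$, and its worldsheet solves the DNG
equation.} For $\lambda=0$, Eq.~(\ref{key}) forces $e=\tau=0$, so that
\begin{equation}
\beta=0,\qquad K_m=0,\qquad \delta=\rho\,\theta,\qquad \det K=0
\qquad\text{wherever } a\neq0 .
\label{anonzero}
\end{equation}

\section{Twisted Cylinder Model}

In this section we integrate case b), which occurs only in flat spacetime. Let
$L=l-\frac g2k$, so that $L\cdot L=-g$ and $L\cdot m=0$. With
Eqs.~(\ref{Kforms}) and (\ref{anonzero}), the system (\ref{GW}) gives
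\begin{equation}
\begin{aligned}
dX&=d\phi\;L+\mu\,m+\theta\,k, & dm&=\rho\,\theta\,k,\\
dk&=\epsilon\,d\phi\;k+a\,\theta\,n,\qquad &
dL&=-\rho\,\theta\,m+d\phi\,\left(jn-\epsilon l-\tfrac g2\epsilon k\right).
\end{aligned}
\label{red}
\end{equation}
By Eq.~(\ref{frob}) and the Frobenius theorem, $\theta$ is locally a multiple of
the differential of a function $w$. We take $\phi$ and $w$ as two of the
coordinates on a small box, and use a prime for $d/dw$.

Eqs.~(\ref{red}) show that $m$ and the null vector $N=k/k^0$ depend on $w$
alone, with $m'=r(w)N$. They also show that $L$ depends only on $\phi$ and $w$,
and that $\partial_wL$ is parallel to $m$. Because $L\cdot m=0$, this means
$\partial_wL=-r(L\cdot N)m$. This linear equation preserves orthogonality to
$m$ and the products of vectors orthogonal to $m$. Let $E_i(w)$, $i=0,1,2$, be
an orthonormal basis of $m^\perp$ made of its solutions. The components of $L$
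in this basis depend only on $\phi$, and we call them $dA^i/d\phi$.

Define $Z=X-A^iE_i$, $s=Z\cdot m$ and $B=Z-s\,m$. Then
\[
dB=\left[\mu-ds+r(A^iE_i\cdot N)\,dw\right]m+\left[k^0\theta-rs\,dw\right]N .
\]
The second bracket is a multiple of $dw$. So is the first, because
$B\cdot m=0$ implies $m\cdot dB=-(B\cdot m')\,dw$. Thus $B$ depends on $w$ alone.

After allowing any parameter $u$ in place of $\phi$, with a dot for $d/du$, we
have the following result. {\it Near every point where $a\neq0$, a chiral wall
has the form}
\begin{equation}
X(u,w,s)=A^i(u)\,E_i(w)+B(w)+s\,m(w),\qquad \phi=\phi(u),
\label{sol1}
\end{equation}
{\it where $(E_i,m)$ is an orthonormal frame, $N(w)$ is a non-zero null vector
orthogonal to $m$, and}
\begin{equation}
m'=rN,\qquad E_i'=-r\,(E_i\cdot N)\,m,\qquad B'=bN+c\,m,\qquad
\eta_{ij}\dot A^i\dot A^j+g\,\dot\phi^2=0 .
\label{data1}
\end{equation}
Here $r,b,c$ are functions of $w$ and $\eta_{ij}={\rm diag}(-1,1,1)$.

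Let us check that every such choice is a solution, even if $\dot\phi$ has zeros.
The tangent vectors are
\[
X_u=V:=\dot A^iE_i,\qquad X_s=m,\qquad
X_w=(b+rs)N+(c-rA^iE_i\cdot N)\,m .
\]
They span a timelike hyperplane exactly when
\begin{equation}
b+rs\neq0,\qquad V\cdot N\neq0 .
\label{reg}
\end{equation}
The second condition is automatic if $\dot\phi\neq0$, since $V$ is then
timelike. The gradient $\nabla u=N/(V\cdot N)$ is null and independent of $s$.
By Eq.~(\ref{div}) it is conserved, and so is $k=\dot\phi\,\nabla u$. The
inverse metric is
\[
\gamma^{ab}=m^am^b+\frac{N^aV^b+V^aN^b}{V\cdot N}
-\frac{V\cdot V}{(V\cdot N)^2}N^aN^b ,
\]
and its last term equals $g\,k^ak^b$. The equation of motion therefore holds if
$K(m,m)=K(N,V)=0$. Now $X_{ss}=X_{su}=0$, $X_{sw}=rN$ and
$X_{uw}=-r(V\cdot N)m$ are all tangent. Hence $K(m,\cdot)=0$ and $K(N,V)=0$, as
required. For later use we note that $n$ does not depend on $s$ and that
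\begin{equation}
K(N,N)=\frac{n\cdot N'}{b+rs}.
\label{KNN}
\end{equation}

The functions $r,b,c$ and the direction of $N$ relative to the basis $E_i$ can
be prescribed freely, and the frame then follows from a linear ordinary
differential equation. A shift of $s$ removes $c$. Up to reparametrizations,
there remain two functions of $w$ and two functions of $u$.

For $r=0$ the frame is constant. We then recover the cylinder over a chiral
string in $\mathbb R^{1,2}$, found in Ref.~\cite{CR}. For $r\neq0$ the rulings
turn, as in the classical moulding surfaces of Monge. For instance, let
$P_\pm=(\cosh w,\sinh w,\pm\cos w,\pm\sin w)/\sqrt2$ and $\zeta=u-w$. Then
\begin{equation}
X=\zeta P_-+\tfrac12\zeta^2P_-'+\left(\tfrac16\zeta^3+\tfrac g2u\right)P_+
+sP_+',\qquad\phi=u ,
\end{equation}
is a chiral wall for $s>1$, with $m=P_+'$, $N=P_-$, $r=1$ and $b=-1$. Here
$K(N,N)=1/(s-1)$ and $K(V,V)=(g-\zeta^2)/(g+\zeta^2)$, so the kernel of $K$ is
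generically spanned by the non-constant vector $m$. A translation symmetry would
be a constant vector in that kernel, so this wall has none.

\section{Catenary Wall Model}

We turn to an open set on which $k\neq0$ and $a=0$, in either background. Let
$u$ label the level surfaces of $\phi$. In this section a prime means $d/du$.

By Eqs.~(\ref{GW}), (\ref{ab}) and (\ref{azero}), $dk$ is parallel to $k$ along
each level surface. So $N=k/k^0=(1,\vec v\,)$ depends only on $u$, and its
integral curves are straight null lines. Since $N\cdot dX=0$ on a level surface,
$N\cdot X$ is a function $f(u)$, and $f=0$ if $\lambda=1$. The wall thus has the
local form
\begin{equation}
X=Y(u,s)+y\,N(u),\qquad N\cdot Y=f(u),\qquad\phi=\phi(u).
\label{sol2}
\end{equation}

Let $Q_u$ be the set of background points with $N\cdot X=f$, taken modulo
translations along $N$. With the induced metric $ds^2$, it is a Euclidean plane
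for $\lambda=0$ and a unit sphere for $\lambda=1$. The level surface projects
onto a curve $C_u\subset Q_u$, and we let $s$ be its arc length. Because
$N'\cdot N=0$, the function
\begin{equation}
x=N'\cdot X-f'
\end{equation}
is well defined on $Q_u$.

Consider now any map of the form (\ref{sol2}). We have $X_y=N$, $X_s=m$ and
$N\cdot X_u=-x$, so that $\det\gamma_{ab}=-x^2$. The map is a timelike immersion
exactly where $x\neq0$. The gradient $\nabla u=-N/x$ is null, and it is
conserved by Eq.~(\ref{div}). Moreover $K(N,\cdot)=(n\cdot N')\,du$. Therefore
$a=0$ and
\[
\gamma^{ab}K_{ab}=n\cdot Y_{ss}-\frac{2\,n\cdot N'}{x}.
\]
The vector $n$ represents the unit normal of $C_u$ in $Q_u$. So $n\cdot Y_{ss}$
is the geodesic curvature of $C_u$, and $n\cdot N'=\partial_nx$. The equation of
motion says that this curvature equals $\partial_n\ln x^2$, which is the
geodesic equation of the conformal metric $x^4ds^2$.

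We conclude that {\it the chiral walls with $a=0$ and $k\neq0$ are locally the
maps (\ref{sol2}) in which $C_u$ is any smooth family of geodesics of
$x^4ds^2$ in the region $x\neq0$, with $\phi(u)$ arbitrary.} No equation relates
the curves at different values of $u$. We list the geodesics.

{\it i)} $\lambda=0$ and $\vec v\,'=0$. Then $x$ is constant on $Q_u$, and $C_u$
is any straight line. If $\vec v$ is constant, along the third axis say, the
wall is
\[
X^1\cos\chi(u)+X^2\sin\chi(u)=h(u),\qquad u=X^3-X^0 .
\]
For constant $\chi$ this is the travelling wave of Ref.~\cite{VV}.

{\it ii)} $\lambda=0$ and $\vec v\,'\neq0$. We choose $u$ so that
$|\vec v\,'|=1$. At the time $X^0=t$ the wall is
\begin{equation}
\vec X=(t+f)\,\vec v+(x+f')\,\vec v\,'+z\;\vec v\times\vec v\,',
\qquad (x,z)\in C_u ,
\label{sol2flat}
\end{equation}
and $ds^2=dx^2+dz^2$. The geodesics have the first integral
$x^2\,dz/ds=\pm R^2$, and the lines of constant $x$ are not geodesics. For $R=0$
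we get the lines $z=z_0(u)$. For $R>0$ we have $(dx/dz)^2=x^4/R^4-1$, so that
\begin{equation}
|x|=\frac{R(u)}{{\rm cn}\!\left(\sqrt2\,[z-z_0(u)]/R(u)\right)},\qquad
|K_{mm}|=\frac{2R^2}{|x|^3},
\label{cat}
\end{equation}
where the Jacobi function has modulus $1/\sqrt2$. We call this unbounded curve a
catenary, since it is the profile of the three-dimensional catenoid.

The spherical curve $\vec v(u)$ and the functions $f$, $z_0$, $R>0$ and $\phi$
are arbitrary. Since $|x|\geq R$, these walls remain immersed and timelike for
all $t$. Since $\det K\neq0$, they have no translation symmetry. When $\vec v$
is a great circle, $f=z_0=0$ and $R$ is constant, we recover the catenoid
$(X^1)^2+(X^2)^2-t^2=x(z)^2$ of Ref.~\cite{Hoppe}.

{\it iii)} $\lambda=1$. Now $\vec v\in S^3$ and $x=\vec v\,'\cdot\vec X\neq0$,
so we can always take $|\vec v\,'|=1$. Completing $\vec v,\vec v\,'$ to an
orthonormal basis of $\mathbb R^4$ with $\vec e_1,\vec e_2$, we have
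\begin{equation}
\vec X=X^0\,\vec v+x\,\vec v\,'
+\sqrt{1-x^2}\,\left(\cos\Phi\;\vec e_1+\sin\Phi\;\vec e_2\right).
\label{sol2dS}
\end{equation}
The geodesics follow by quadrature from the Clairaut integral,
\begin{equation}
x^2(1-x^2)\frac{d\Phi}{ds}=J(u),\qquad
\left(\frac{dx}{ds}\right)^2=1-x^2-\frac{J^2}{x^4}.
\end{equation}
A circle of constant $x$ is a geodesic only at a critical point of
$x^4(1-x^2)$, that is, for $x^2=2/3$. These curves are the profiles of Otsuki's
minimal hypersurfaces in $S^4$ \cite{Otsuki}. If we take $x^2=2/3$, any closed
curve $\vec v(u)$ and a winding phase $\phi\propto u$, we obtain an immersed
toroidal wall that is regular at all times and whose current vanishes nowhere.

\section{Closed Chiral Walls}

We show in this section that the last example has no counterpart in flat
spacetime. Let $\lambda=0$. We call a wall {\it closed} if its section $X^0=0$
has a component $\Sigma$ that is compact and without boundary. We shall prove
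three statements.

{\it a) The current of a closed chiral wall vanishes somewhere on $\Sigma$.}

{\it b) If the worldsheet of a closed chiral wall is connected, and $X$ and
$\phi$ are real analytic, the current vanishes identically.}

{\it c) There are smooth chiral walls, defined for a short time and with current
not identically zero, whose sections are embedded tori.}

\subsection{The obstruction}

Suppose that a) or b) fails. In both cases the points with $k\neq0$ are dense in
$\Sigma$ and in a neighbourhood of it. For a) this is clear. For b), if $k$
vanished on an open part of $\Sigma$, uniqueness for the wave equation
$\nabla_a\nabla^a\phi=0$ would make it vanish on an open part of the worldsheet,
and hence everywhere.

{\it i) On $\Sigma$ we have $\det K=0$.} Let $U$ be the open set where $k\neq0$
and $\det K\neq0$. By Eq.~(\ref{anonzero}), $a=0$ on $U$, and section 5 applies.
If $U$ meets $\Sigma$, follow a level curve of $\phi$ in $U\cap\Sigma$. The germs
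of $N$ and $f$, as functions of $\phi$, do not change along it. The curve is
therefore an arc of a single geodesic $C_u$, lying in the plane
$\vec v\cdot\vec X=f$. As $K_{mm}\neq0$, it is an arc of a catenary.

On bounded arcs, $k=-\phi'N/x$ and $\det K=K_{mm}^3/4$ stay away from zero by
Eq.~(\ref{cat}). Since $\Sigma$ is compact, the curve can then be continued
indefinitely inside $U$. So $\Sigma$ contains a whole catenary, which is
impossible because the catenary is unbounded. Thus $U$ misses $\Sigma$, and the
claim follows by density.

{\it ii) There is a point $p_0\in\Sigma$ with $a\neq0$.} The restriction of $K$
to $\Sigma$ is a non-zero multiple of the second fundamental form of $\Sigma$ in
$\mathbb R^3$. It is therefore definite near the point farthest from the origin.
Choose $p_0$ there with $k\neq0$, and choose $m$ tangent to $\Sigma$. Then
$K_{mm}\neq0$. If $a$ vanished, Eq.~(\ref{azero}) would contradict {\it i)}.

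{\it iii) The field $N=k/k^0=(1,\vec v\,)$ is smooth near $\Sigma$.} Only case
b) needs an argument. Near $p_0$ we have $\beta=0$, that is,
$k\wedge\nabla_ak=0$. By analyticity this holds everywhere. Any point lies in an
analytic coordinate ball whose centre has $k\neq0$. Parallel transport of $k$
along the radii gives a nowhere vanishing analytic null field on the ball. It is
proportional to $k$ near the centre, and hence on the whole ball. After
normalization it extends $N$, and the local extensions agree by density.

{\it iv) The section $\Sigma$ contains a whole straight line.} Where
$K(N,N)\neq0$, the conditions $m\cdot N=K(m,N)=0$ fix the unit tangent vector
$m$ up to sign. Eqs.~(\ref{red}) and (\ref{KNN}) give
\begin{equation}
dN=K(N,\cdot)\,(n-n^0N),\qquad \partial_mm=0,\qquad
\partial_m^2\,\frac1{K(N,N)}=0 .
\label{ident}
\end{equation}
These hold where $k\neq0$ as well, and so by continuity on the whole set
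$K(N,N)\neq0$. Let $\Omega$ be the intersection of that set with $\Sigma$.

At a boundary point of $\Omega$ in $\Sigma$ we have $K(N,N)=0$. Written in a
frame adapted to $N$, Eqs.~(\ref{alg}) extend by continuity to the zeros of $k$.
The argument for Eq.~(\ref{azero}) and step {\it i)} then give $K(N,\cdot)=0$.
Hence $dN=0$ on the boundary of $\Omega$.

At $p_0$ the kernel of $K(N,\cdot)$ contains the timelike vector $L$, so it is
not the tangent plane of $\Sigma$. Some component $v_j$ of $\vec v$ is thus not
constant on $\Sigma$ near $p_0$. By Sard's theorem, $v_j:\Sigma\to\mathbb R$
takes a regular value at a point of $\Omega$. The component of the level set
through this point is a circle. It cannot meet the boundary of $\Omega$, where
$dv_j=0$, so it lies in $\Omega$.

By the first of Eqs.~(\ref{ident}), the unit tangent $\xi$ of this circle obeys
$K(N,\xi)=0$, and $N$ is constant on the circle. At a maximum of $N\cdot X$ on
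the circle we also have $N\cdot\xi=0$. There $\xi=\pm m$, so that $m^0=0$.

By Eqs.~(\ref{ident}), the integral curve of $m$ through this point is straight
and stays in $X^0=0$. Along it $1/K(N,N)$ is an affine function of length, so
$K(N,N)$ cannot tend to zero at a finite length. By compactness the curve
continues indefinitely in $\Omega$. This contradicts the boundedness of $\Sigma$
and proves a) and b).

\subsection{A torus with a band of current}

To prove c) we build a closed ribbon of the form (\ref{sol1}), switch off the
current near its edges, and complete it with a DNG wall.

{\it i) The rulings.} For $|h|<1$, let the orthonormal triad
$\vec v,\vec e,\vec T$ solve
\[
\vec v_h=\vec e,\qquad \vec e_h=-\vec v+\kappa\,\vec T,\qquad
\vec T_h=-\kappa\,\vec e,\qquad
\kappa=\frac{\kappa_0}{1-h^2},\quad 0<\kappa_0\leq1 ,
\]
with fixed values at $h=0$. Then $N=(1,\vec v\,)$ and $m=(0,\vec T)+\kappa N$
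satisfy $m\cdot m=1$, $m\cdot N=0$ and $m_h=\kappa_hN$.

The curve $\vec v$ has unit speed, so its end points $\vec v(\pm1)$ exist. As
$\kappa_0\to0$ they tend to the ends of a great-circle arc of length 2. We fix
$\kappa_0$ so small that they are linearly independent. For a unit vector
$\vec d$, the function $G=\vec d\cdot(\vec T+i\vec e\,)$ obeys
$G_h=i\kappa G-i\,\vec d\cdot\vec v$. So $G\exp(-i\int_0^h\kappa)$ has limits at
$h=\pm1$, with squared moduli $1-(\vec d\cdot\vec v(\pm1))^2$, and at least one
limit is non-zero. Since $\int\kappa$ diverges at both ends,
$\vec d\cdot\vec T$ takes negative values. By compactness of the unit sphere
there is an $h_0<1$ such that, for every $\vec d$, this happens within
$|h|\leq h_0$.

{\it ii) A null direction that avoids $N$.} Let $W(h)$ be orthogonal to $m$ and
solve $W_h=-\kappa_h(W\cdot N)m$. Put $F=-W\cdot N$. The vectors $N,N_h,N_{hh}$
span $m^\perp$, and their only non-zero products are $N\cdot N_{hh}=-1$,
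$N_h\cdot N_h=1$ and $N_{hh}\cdot N_{hh}=1+\kappa^2$. Their products with $W$
are $-F$, $-F_h$ and $-F_{hh}$. Hence
\[
W\cdot W=F_h^2-2FF_{hh}-(1+\kappa^2)F^2 .
\]
We take $W$ null, with $F(0)=1$ and $F_h(0)=0$. As long as $F>0$, the function
$\psi=\sqrt F$ solves $\psi_{hh}+\frac14(1+\kappa^2)\psi=0$. The function
$\sqrt{1-h^2}$ has the same initial values and solves this equation with the
larger coefficient $(1-h^2)^{-2}$. Sturm comparison gives $F\geq1-h^2>0$.

Let $\bar W$ be a second null solution in $m^\perp$, with $W\cdot\bar W=-1$.
Both vectors are future directed, so $\bar W\cdot N\leq0$.

{\it iii) A closed core.} Put $h=h_0\sin w$. Then $m,N,W,\bar W$ are periodic in
$w$, and they obey the frame equations in (\ref{data1}) with
$r=\kappa_h\,dh/dw$. Take $B=(0,\vec B)$ with $d\vec B/dw=p(w)\vec T$, where
$p$ is smooth, positive and periodic. This is of the form (\ref{data1}) with
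$c=p$ and $b=-p\kappa\neq0$.

We close this curve by the classical convex hull argument \cite{Fenchel}. As
$p$ varies, the vectors $\oint p\,\vec T\,dw$ form a convex cone. By {\it i)} the
cone lies in no closed half-space, so it is all of $\mathbb R^3$. Some $p$
therefore makes the integral vanish.

We can also make the closed curve simple. On every interval of $w$ the values of
$\vec T$ span $\mathbb R^3$, because
$|\det(\vec T,\vec T_h,\vec T_{hh})|=\kappa^2$. Given $w_1\neq w_2$, variations of
$p$ on one arc between them move the chord $\vec B(w_2)-\vec B(w_1)$ in any
direction, and variations on the other arc restore closure. Close pairs
$w_1,w_2$ give no double point for any $p>0$. On the compact set of the remaining
pairs, finitely many variations suffice to make the chord a submersion as a
function of their coefficients. The pairs form a two-dimensional set and the
chord has three components. By Sard's theorem, almost every small variation
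then has no double point.

{\it iv) The ribbon.} Let $\phi=\varepsilon\,\phi_0(u)$, where $\phi_0$ is
smooth, not identically zero and supported in $|u|<u_0/2$. For $|u|\leq u_0$ set
\begin{equation}
X=B+u\,W+\frac g2\left(\int_0^u\dot\phi^2\,du\right)\bar W+s\,m .
\label{ribbon}
\end{equation}
Here $V=W+\frac g2\dot\phi^2\,\bar W$ satisfies $V\cdot V=-g\dot\phi^2$, so this
is a solution of the form (\ref{sol1}). By {\it ii)}, $V\cdot N<0$, even where
the current vanishes. Since $m^0=\kappa>0$, we can replace $s$ by $t=X^0$. The
set $u=t=0$ is the simple closed curve $B$, on which $s=0$ and the conditions
(\ref{reg}) hold. Choose first $u_0$ small, and then $\varepsilon\neq0$ and $|t|$
small. The sections of (\ref{ribbon}) are then embedded ribbons, with no current
on the two borders $u_0/2\leq|u|\leq u_0$.

{\it v) The completion.} Thicken the ribbon at $t=0$ on one side and round off
the edges. The boundary is an embedded torus, which we may take to contain the
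part $|u|\leq0.9\,u_0$. Extend the normal velocity of that part smoothly over the
torus, with modulus less than one.

We use the local existence and uniqueness theorem for the DNG equation
\cite{Milbredt}. A spacelike surface, together with a timelike normal direction
along it, lies in a DNG worldsheet tangent to that direction, and any two such
worldsheets agree in a neighbourhood of the surface. The surface need not be
compact. Smooth data give smooth solutions, since for a graph over the initial
surface the equation is a scalar quasilinear wave equation \cite{Hormander}.

The torus thus evolves as a DNG wall for a short time. On the borders,
(\ref{ribbon}) is a DNG wall with the same initial data, so the two coincide on
$0.6\,u_0\leq|u|\leq0.8\,u_0$ for small $|t|$. We replace the part of the DNG
wall that lies between these two strips and contains the core by
(\ref{ribbon}), and set $\phi=0$ elsewhere. The result is a smooth solution of
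Eqs.~(\ref{model}). Its sections are embedded tori for small $|t|$, which
proves c).

\section{Conclusions}

We have integrated the chiral domain wall equations without an ansatz. In flat
spacetime a wall is a twisted cylinder (\ref{sol1}) near every point where
$K_{ab}k^ak^b\neq0$. It belongs to the family (\ref{sol2}) on every open set
where this quantity vanishes and the current does not. The two cases cover the
current-carrying region except for their interface, which is nowhere dense. In
de Sitter spacetime the family (\ref{sol2dS}) covers that region entirely.
Regions without current obey the ordinary DNG equation, which we have not solved.

All these solutions depend on finitely many functions of one variable, whereas
the Cauchy data of a wall are functions of two variables. Chirality is therefore
a much stronger restriction for walls than for strings. In particular, a chiral
loop with nowhere vanishing current has no closed wall analogue in flat
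spacetime, although it has one in de Sitter spacetime.

We have worked in a fixed background and with no electromagnetic coupling. In
anti-de Sitter spacetime Eq.~(\ref{key}) holds with $\lambda=-1$ and no longer
forces $e$ and $\tau$ to vanish. That case remains open, as does the long-time
behaviour of the tori of section 6.

\begin{thebibliography}{99}
\bibitem{VS} A. Vilenkin and E. P. S. Shellard, {\it Cosmic Strings and Other
Topological Defects} (Cambridge University Press, 1994).
\bibitem{Witten} E. Witten, Nucl. Phys. B {\bf 249} (1985) 557.
\bibitem{CP} B. Carter and P. Peter, Phys. Lett. B {\bf 466} (1999) 41.
\bibitem{BOV} J. J. Blanco-Pillado, K. D. Olum and A. Vilenkin, Phys. Rev. D
{\bf 63} (2001) 103513; A. C. Davis, T. W. B. Kibble, M. Pickles and
D. A. Steer, Phys. Rev. D {\bf 62} (2000) 083516.
\bibitem{RAM} I. Yu. Rybak, A. Avgoustidis and C. J. A. P. Martins,
{\it Collisions of cosmic strings with chiral currents}, arXiv:1809.04033.
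\bibitem{Peter} P. Peter, J. Phys. A {\bf 29} (1996) 5125.
\bibitem{BCT} R. A. Battye, S. J. Cotterill and A. K. Thomasson,
{\it Kinky vortons in the 2HDM}, arXiv:2603.22040.
\bibitem{CR} R. Cordero and E. Rojas, {\it Generalized chiral membrane dynamics},
arXiv:gr-qc/0204024; {\it Chiral superconducting membranes},
arXiv:astro-ph/0009140.
\bibitem{Nielsen} N. K. Nielsen, Nucl. Phys. B {\bf 167} (1980) 249.
\bibitem{VV} Vachaspati and T. Vachaspati, Phys. Lett. B {\bf 238} (1990) 41.
\bibitem{Hoppe} J. Hoppe, {\it On some new types of membrane solutions},
arXiv:2201.02524, Eq.~(15), and references therein.
\bibitem{Vegh} D. Vegh, {\it Relativistic membrane solutions in AdS$_4$},
arXiv:2101.03143.
\bibitem{YT} Z. Derin Yaqub and N. C. Turgay, {\it Hypersurfaces with
non-diagonalizable shape operators in Minkowski spaces}, arXiv:2610.18896; see
also arXiv:2612.44024.
\bibitem{Exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and
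E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed.
(Cambridge University Press, 2003), Ch.~31.
\bibitem{Otsuki} T. Otsuki, Amer. J. Math. {\bf 92} (1970) 145.
\bibitem{Fenchel} W. Fenchel, Bull. Amer. Math. Soc. {\bf 57} (1951) 44.
\bibitem{Milbredt} O. Milbredt, {\it The Cauchy Problem for Membranes},
dissertation, Freie Universit\"at Berlin (2008), arXiv:0807.2539,
Corollary 6.11 and Theorem 6.12.
\bibitem{Hormander} L. H\"ormander, {\it Lectures on Nonlinear Hyperbolic
Differential Equations} (Springer, 1997), Ch.~VI.
\end{thebibliography}

\end{document}
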